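\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Nm}{\operatorname{N}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{On the number of integers represented by a binary form of arbitrary discriminant}
\author{Claude}
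\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an integral binary form of degree $d$ with at least three distinct linear factors over $\bC$; its discriminant may vanish. We give an asymptotic formula, with a power saving, for the number of values of $F$ of absolute value at most $Z$. Each rational linear factor of $F$ contributes an explicit term. When the discriminant is non-zero the error is $O(Z^{0.489})$ for $d=3$, $O(Z^{0.356})$ for $d=4$ and $O(Z^{1/d+\ep})$ for $d\ge9$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a binary form of degree $d$ with integer coefficients. We write $R_F(Z)$ for the number of non-zero integers of absolute value at most $Z$ in $F(\bZ^2)$, and $A_F$ for the area of the region $|F|\le1$. Suppose for the moment that $d\ge3$ and that the discriminant of $F$ is non-zero. In 1933 Mahler \cite{Mah} showed, for irreducible $F$, that the inequality $0<|F(\x)|\le Z$ has
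\begin{equation}\label{mahler}
A_FZ^{2/d}+O_F\big(Z^{1/(d-1)}\big)
\end{equation}
integer solutions, and in 1938 Erd\H os and Mahler \cite{EM} showed that $R_F(Z)\gg Z^{2/d}$. Hooley \cite{Ho1,Ho2} found the asymptotic behaviour of $R_F(Z)$ for irreducible cubic forms. The general case is due to Stewart and Xiao \cite{SX}. Building on work of Heath-Brown \cite{HB} and Salberger \cite{Sal}, they proved that
\begin{equation}\label{sx}
R_F(Z)=C_FZ^{2/d}+O_{F,\ep}\big(Z^{\beta+\ep}\big)
\end{equation}
with $C_F>0$, where $\beta$ is $12/19$ for $d=3$, $3/((d-2)\sqrt d+3)$ for $4\le d\le8$ and $1/(d-1)$ for $d\ge9$. They have smaller exponents for reducible cubic forms and for definite forms, though none below $1/2$ in the first case or below $\max(1/d,3/d^{3/2})$ in the second. Fouvry and Waldschmidt \cite{FW} have extended (\ref{sx}) to families of forms.

We shall sharpen (\ref{sx}) and remove the condition on the discriminant. Write
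\[F=c\,L_1^{e_1}\cdots L_r^{e_r},\qquad e=\max e_i,\]
with pairwise non-proportional linear forms $L_i$. We assume only that $r\ge3$, as in Thue's theorem. If $\gcd(e_1,\dots,e_r)=1$ put
\begin{equation}\label{theta}
\theta_F=\begin{cases}
2\sqrt3-2=1.4641\ldots&\text{if }d=3,\\
1+\frac34\sqrt6-\sqrt2=1.4229\ldots&\text{if }d=r=4,\\
\max(1,3/\sqrt d)&\text{in all other cases with }e\le d/2,\\
\max(5/3,d/e)&\text{if }e>d/2.
\end{cases}
\end{equation}
Otherwise $F$ is a constant multiple of a power of such a form $F_0$, and we put $\theta_F=\theta_{F_0}$. Thus $\theta_F<2$ always. The letter $L$ will run over the primitive integral linear factors of $F$, taken up to sign. We write $e_L$ for the multiplicity of $L$, put $n_L=d-e_L$, and put $\chi_L=1$ if $e_L=d/2$ and $\chi_L=0$ otherwise.

\begin{theorem}\label{main}
Let $F$ be a binary form of degree $d$ with integer coefficients and at least three pairwise non-proportional linear factors over $\bC$. There are real numbers $C_F$ and $D_L$ such that, for each $\ep>0$,
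\[R_F(Z)=C_FZ^{2/d}+\sum_LD_LZ^{1/n_L}(\log Z)^{\chi_L}+O_{F,\ep}\big(Z^{\theta_F/d+\ep}\big).\]
\end{theorem}

For forms of non-zero discriminant the exponents compare as follows.
\begin{center}
\begin{tabular}{|c|ccccccc|}
\hline
$d$&3&4&5&6&7&8&$\ge9$\\ \hline
$\beta$&.6316&.4286&.3090&.2344&.1849&.1502&$1/(d-1)$\\
$\theta_F/d$&.4880&.3557&.2683&.2041&.1620&.1326&$1/d$\\ \hline
\end{tabular}
\end{center}
Our error term is smaller than that of \cite{SX} for all such forms except the definite ones of degree at least $6$, for which we claim no improvement.

To describe the constants, let $\Aut F$ be the group of $A\in\GL_2(\bQ)$ with $F\circ A=F$. It is finite since $r\ge3$. The function
\begin{equation}\label{w}
w(\x)=\big|\{A\in\Aut F:A\x\in\bZ^2\}\big|^{-1}
\end{equation}
is periodic on $\bZ^2$. Let $W_F$ be its mean and $w_L(t)$ its mean on the line $L(\x)=t$. Let $\zeta_L(z)$ be the meromorphic continuation of $\sum_{t\ge1}w_L(t)t^{-z}$, and let $g_L$ be the absolute value of $F/L^{e_L}$ at a primitive integer zero of $L$.

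\begin{theorem}\label{const}
In Theorem \ref{main} we may take
\[D_L=\begin{cases}4g_L^{-1/n_L}\zeta_L(e_L/n_L)&\text{if }e_L\ne d/2,\\ 4g_L^{-1/n_L}W_F/d&\text{if }e_L=d/2.\end{cases}\]
This number is negative if $e_L<d/2$ and positive otherwise. If $e_L<d/2$ for every $L$ then $C_F=W_FA_F$.
\end{theorem}

For non-zero discriminant $W_F$ is evaluated in \cite[Theorem 1.2]{SX}. A term of the same kind as $D_L$ was found by Kr\"atzel \cite{Kr} in the lattice point problem for $x^d-y^d$.

\begin{corollary}\label{cor}
Suppose that $F$ has non-zero discriminant and that $d=3$ or $d\ge7$. Then $(R_F(Z)-C_FZ^{2/d})/Z^{1/(d-1)}$ has a finite limit as $Z\to\infty$. The limit is negative if $F$ has a rational linear factor and is zero otherwise.
\end{corollary}

In these degrees, therefore, (\ref{sx}) holds with Mahler's error term, and no smaller error term serves for all forms. The exponent $1/d$ in Theorem \ref{main} cannot be lowered either; in Section \ref{S7} we show this for every even $d\ge10$. We have not been able to reach $1/d$ when $d\le8$ or $e>d/2$, nor to prove Corollary \ref{cor} for $d=4,5,6$.

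As in \cite{SX}, the main task is to count points on the surface $F(\x)=F(\y)$. We use the determinant method of Bombieri and Pila \cite{BP} in Heath-Brown's $p$-adic form \cite{HB}. The exponent $3/\sqrt d$ comes from \cite{HB} and \cite{Sal}, and the idea of following an auxiliary curve along a chain of moduli is Salberger's. There are two further ingredients. First, our surface may be singular and covered by curves of low degree. Lemma \ref{surface} deals with such curves by placing clusters of points from many of them in a single determinant. Secondly, for $d=3$ and $4$ Salberger's exponents $12/7$ and $3/2$ for smooth surfaces could give at best $4/7$ and $3/8$. To go further we split $x_1y_2-x_2y_1$ into two factors, each attached to a set of $d$ skew lines. We fix a factor which is not too large and contract its lines.

\section{Preliminary lemmas}\label{S2}

Throughout $Z$ is large and $B=Z^{1/d}$. Implied constants, and the word ``bounded'', allow dependence on $F$ and $\ep$. The small number $\ep$ may change from line to line. We put $\x\wedge\y=x_1y_2-x_2y_1$.

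Fix a Galois number field $K$ which splits $F$ and contains the $2d$-th roots of unity. We take the $L_i$ to have coefficients in the integers of $K$ and to be permuted by the Galois group. The absolute values $|\cdot|_v$ of $K$ are normalized to satisfy the product formula, with $\prod_{v\mid p}|a|_v=|a|_p$ for $a\in\bQ$. For an ideal $\fa$ we put $\Nm\fa=\prod_{v\nmid\infty}|\fa|_v^{-1}$.

Let $\x\in\bZ^2$ satisfy $Z/2<|F(\x)|\le Z$ and choose $i$ with $|L_i(\x)|$ minimal. Then for some power of two $T\ge1$ we have
\begin{equation}\label{type}
|L_i(\x)|\asymp BT^{e_i-d},\qquad |L_l(\x)|\asymp|\x|\asymp BT^{e_i}\quad(l\ne i).
\end{equation}
We call $(i,T)$ the \emph{type} of $\x$. If $L_i$ is rational then $|L_i(\x)|\ge1$. If not, then $d>2e_i$ because $r\ge3$, and $|L_i(\x)|\gg|\x|^{-1-\ep}$ by Roth's theorem. In both cases
\begin{equation}\label{height}
|\x|\ll Z^2,
\end{equation}
so there are $O(\log Z)$ types.

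\begin{lemma}\label{lattice}
Let $w$ be any fixed even periodic function on $\bZ^2$, and define $W_F$ and $D_L$ from it as in the introduction. There is a constant $C$, equal to $W_FA_F$ if every $e_L$ is less than $d/2$, such that
\[\sum_{0<|F(\x)|\le Z}w(\x)=CZ^{2/d}+\sum_LD_LZ^{1/n_L}(\log Z)^{\chi_L}+O(BZ^\ep).\]
\end{lemma}

\begin{proof}
Outside a large fixed disc the region $|F|\le1$ falls into disjoint parts $\Omega_i$, one for each real root of $F$, with $|L_i|\le1$ on $\Omega_i$. The part inside the disc, dilated by $B$, contributes $W_F$ times its area plus $O(B)$.

Let $L_i$ be irrational. Cut $B\Omega_i$ into pieces with $|\x|\asymp BT^{e_i}$, where $T=1,2,4,\dots$. Such a piece lies in a symmetric parallelogram $\Pi$ of area $O(B^2/T)$ on which $|\x||L_i(\x)|\ll B^2$. The pieces with $T>Z^3$ contain no solutions and have total area $O(1)$. For the others Roth's theorem shows that the first minimum of $\bZ^2$ with respect to $\Pi$ is $\gg B^{-1}Z^{-\ep}$. So, in a reduced basis of $\bZ^2$, $\Pi$ lies in a square of side $O(BZ^\ep)$. By Davenport's lemma \cite{Dav}, applied to each residue class, the piece contributes $W_F$ times its area plus $O(BZ^\ep)$.

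Let $L_i$ be a multiple of $L$. Write $n=n_L$ and $z=e_L/n$, and use unimodular coordinates $(s,t)$ with $t=L$. For $0<u\le1$ the slice $t=u$ of $\Omega_i$ has length $2g_L^{-1/n}u^{-z}+\psi(u)$, where $\psi$ is bounded and semialgebraic, hence of bounded variation. Counting on each line $L=\pm t$ we find that $B\Omega_i$ contributes
\[4g_L^{-1/n}B^{1+z}\sum_{1\le t\le B}w_L(t)t^{-z}+2W_FB^2\int_0^1\psi(u)\,du+O(B).\]
The sum is $W_FB^{1-z}/(1-z)+\zeta_L(z)+O(B^{-z})$ if $z\ne1$, and is $W_F\log B+c'+O(B^{-1})$ with a constant $c'$ if $z=1$. Here $B^{1+z}=Z^{1/n}$, and for $z<1$ the terms in $B^2$ add up to $W_F$ times the area of $B\Omega_i$.
\end{proof}

From here to the end of Section \ref{S5} we assume that $\gcd(e_1,\dots,e_r)=1$. Fix $\iota=\pm1$ and let $X\subset\bP^3$ be the surface
\begin{equation}\label{X}
F(\x)=\iota F(\y).
\end{equation}
It is geometrically integral, since the polynomial $z^dF(\xi,1)-\iota F(\eta,1)$ in $z$ is irreducible over $\bC(\xi,\eta)$. Call a solution \emph{trivial} if $\y=A\x$ for some $A\in\GL_2(\bQ)$ with $F\circ A=\iota F$. Sections \ref{S3} to \ref{S5} are devoted to the following estimate.

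\begin{proposition}\label{pauc}
Equation (\ref{X}) has $O(B^{\theta_F}Z^\ep)$ non-trivial integer solutions with $0<|F(\x)|\le Z$.
\end{proposition}

As $\theta_F\ge1$, it suffices to bound the set $\cS$ of points $P\in X(\bQ)$ whose primitive integer coordinates $(\x,\y)$ form a non-trivial solution with $Z/2<|F(\x)|\le Z$, where $\x$ and $\y$ have given types $(i,T)$ and $(j,T')$. A \emph{curve} will mean an irreducible curve on $X_\bC$ on which $F(\x)$ is not identically zero.

Let $q$ be a power of a prime $p$. A \emph{cluster of modulus $q$} is a set of points which, in one of the standard affine charts, all have the form $\gamma(qz)$ with $z\in\bZ_p$, for a single $\gamma\in\bZ_p[[z]]^3$. Suppose that $n$ rows of a $p$-integral determinant come from evaluating a vector of integral power series at points of a cluster. Expanding these rows in powers of $qz$ shows that the determinant is divisible by $q^{n(n-1)/2}$.

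\begin{lemma}\label{cluster}
Let $C$ be a curve of bounded degree, let $S\subset\cS\cap C$ and let $M\ge1$. Suppose that $O(\log Z)$ primes are forbidden for each point of $S$. Then, apart from $O(1)$ points, $S$ is a union of $O(M\log^4Z)$ clusters. The modulus of each is at least $M$ and is a power of a prime forbidden for none of its points.
\end{lemma}

\begin{proof}
Let $m=\deg C$. We may suppose that $|S|>m^2$. By B\'ezout's theorem a form of degree $m$ vanishes on $C$ if it vanishes at $m^2+1$ points of $S$. So by (\ref{height}) the space of such forms has a basis with integer coefficients of size $Z^{O(1)}$. This space contains the equations of the general cones over $C$. Hence at each non-singular point $P$ of $C$ in $S$, some two basis forms have a non-zero $2\times2$ Jacobian minor, which is an integer of size $Z^{O(1)}$. Assign to $P$ a prime $p\ll\log^2Z$ which is not forbidden and does not divide the minor, and a power $q>1$ of $p$ with $M\le q\le pM$. For given $p$ and a given pair of forms, Hensel's lemma shows that the points occupy $O(q)$ classes modulo $q$ and that each class is a cluster.
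\end{proof}

\begin{lemma}\label{curve}
Let $C$ and $S$ be as in Lemma \ref{cluster}. Let $f=(f_0,f_1)$ be a fixed pair of linear forms over the integers of $K$ whose ratio is a function of degree $m\ge1$ on $C$. Suppose that for each $P\in S$ there are positive numbers $n_v(P)$, equal to $1$ at all but $O(\log Z)$ places, such that
\[|f(P)\wedge f(P')|_v\le n_v(P)n_v(P'),\qquad\prod_vn_v(P)^2\le A\qquad(P,P'\in S).\]
Then $|S|\ll Z^\ep(1+A^{1/m})$.
\end{lemma}

\begin{proof}
We may suppose that $A\ge1$. Choose linear forms $g_0,g_1$ with bounded integer coefficients such that $g_1/g_0$ generates $\bC(C)$ over $\bC(f_1/f_0)$. The $N=km$ forms $f_0^{k-1-a}f_1^ag_0^{m-1-b}g_1^b$, with $0\le a<k$ and $0\le b<m$, are linearly independent on $C$. Apply Lemma \ref{cluster} with $M=A^{1/m}Z^\ep$, forbidding the primes below the places with $n_v(P)\ne1$. Let $\Delta$ be the determinant of our forms at $N$ points of one cluster.

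Group the columns according to $b$ and use Laplace's expansion. Each term is a product of $m$ Vandermonde determinants $\prod f(P)\wedge f(P')$, on disjoint sets of $k$ points, and of monomials in $g_0,g_1$. We use this estimate at the places prime to the modulus, and the divisibility above at the remaining ones. If $\Delta\ne0$ the product formula gives
\[1\ll_kM^{-N(N-1)/2}A^{N(k-1)/2}Z^{2mN},\]
which is false when $k$ is large in terms of $\ep$ and $m$. So a non-trivial combination of the forms vanishes on the cluster, which therefore has $O(1)$ points.
\end{proof}

Now let $\cL$ be a fixed globally generated line bundle on $X$, defined over $\bQ$, with $\delta=\cL^2>0$. Fix a basis of each space $H^0(X,\cL^k)$; its dimension is $N=\delta k^2/2+O(k)$. Trivialize the fibre of $\cL$ at each rational point so that the basis of $H^0(X,\cL)$ takes coprime integer values there. Evaluating the basis of $H^0(X,\cL^k)$ at $N$ rational points then gives a determinant $\Delta\in\bQ$ with denominator $O_k(1)$. We say that $S\subset\cS$ has \emph{size at most $W$} if there is a set $\Sigma$ of $O(\log Z)$ primes such that
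\begin{equation}\label{size}
|\Delta|\prod_{p\in\Sigma}|\Delta|_p\ll_k\big(WZ^{o(1)}\big)^{kN}
\end{equation}
for all choices of points in $S$. Here and below $o(1)$ tends to $0$ as $k\to\infty$, uniformly in $Z$ and $S$.

\begin{lemma}\label{surface}
Fix $\theta\ge3/\sqrt\delta$. Let $S$ have size at most $W\le Z^{O(1)}$, and suppose that each curve $C$ with $\cL\cdot C<3/\theta$ contains $O(Z^\ep)$ points of $S$. Then all but $O((1+W^\theta)Z^{O(\ep)})$ points of $S$ lie on $O(\log^2Z)$ curves of bounded degree.
\end{lemma}

\begin{proof}
We shall use two values of $k$, both bounded. Call a prime bad if it lies in $\Sigma$ or is one of the $O(1)$ primes which must be inverted in order to extend $X$, $\cL$, its generating sections and the two bases integrally. Each point of $S$ has a prime $p\ll\log^2Z$ which is not bad and does not divide $dF(\x)$. We may fix $p$, provided that we produce only $O(1)$ curves. By Euler's identity the points are non-singular modulo $p$, so they occupy $O(p^{2h})$ classes modulo $p^h$.

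Put $\kappa=3/(2\sqrt\delta)$ and $W_1=\max(1,W)Z^\ep$. Let $J$ be least with $p^J\ge W_1^\kappa$, and put $M_h=\max(1,W_1p^{-h/\kappa})^\theta$. Since $\theta\ge2\kappa$,
\begin{equation}\label{budget}
p^{2h}M_h\le p^2W_1^\theta\qquad(0\le h\le J).
\end{equation}
If $N$ points lie in one class modulo $p^h$, expansion in two local parameters gives
\begin{equation}\label{padic}
\ord_p\Delta\ge h\Big(\tfrac{2\sqrt2}3N^{3/2}+O(N)\Big)=h\big(\kappa^{-1}+o(1)\big)kN.
\end{equation}
For $h=J$ and large $k$, (\ref{size}) and (\ref{padic}) force $\Delta=0$. So the points of each class modulo $p^J$ lie on $O(1)$ curves of bounded degree. Choose one of them, $C_P$, through each point $P$. Call one of the chosen curves $C$ \emph{heavy} in a class modulo $p^h$ if $\cL\cdot C\ge3/\theta$ and $C$ contains more than $M_hZ^\ep$ points of $S$ from that class.

We claim that only $O(1)$ curves are heavy in any one class. Take a new large $k$, and suppose that there are $I=\lfloor k\delta/m\rfloor+1$ heavy curves $C_1,\dots,C_I$ with the same value $m$ of $\cL\cdot C$. Let $V_a$ be the space of sections of $\cL^k$ over $\bC$ which vanish on $C_1,\dots,C_a$, and put $n_a=\dim V_{a-1}-\dim V_a$. By Bertini's theorem a general member $\Gamma$ of $|\cL|$ is integral and meets $C_1\cup\dots\cup C_a$ in $am$ distinct points. A non-zero section of $\cL^l$ on $\Gamma$ has at most $l\delta$ zeros. Restricting to $\Gamma$ and dividing by its equation repeatedly, we obtain
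\[\dim V_a\le\sum_{l=0}^k\max(0,l\delta-am+1).\]
Hence $V_I=0$, $\sum n_a=N$ and
\[\sum_aan_a=\sum_{a\ge0}\dim V_a\le\frac{\delta^2k^3}{6m}+O(k^2).\]
With $u_a=m(k-am/\delta)$ it follows that $\sum n_au_a\ge m\delta k^3/3-O(k^2)$, while $\sum u_a^2=m\delta k^3/3+O(k^2)$. As $n_a^2\ge2n_au_a-u_a^2$, we conclude that
\begin{equation}\label{gain}
\sum_a\frac{n_a(n_a-1)}2\ge\Big(\frac m3+o(1)\Big)kN.
\end{equation}

Apply Lemma \ref{cluster} to the points of our class on $C_a$, forbidding $p$ and the bad primes. It yields a cluster of modulus at least $M_h$ with more than $km$ points. A section of $\cL^k$ vanishing on this cluster vanishes on $C_a$, so we can select $n_a$ of its points which impose independent conditions on $V_{a-1}/V_a$. The determinant at the $N$ selected points is non-zero, being block triangular in a basis adapted to the $V_a$. Now (\ref{size}), (\ref{padic}) and (\ref{gain}) give
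\[1\ll_k\big(WZ^{o(1)}p^{-h/\kappa}M_h^{-m/3}\big)^{kN}\le Z^{(o(1)-\ep)kN},\]
because $m\theta\ge3$. For large $k$ this is false, and the claim follows.

By (\ref{budget}) there are $O(W_1^\theta Z^{2\ep})$ points $P$ for which $C_P$ is not heavy in the class of $P$ modulo $p^J$. Those for which $C_P$ is heavy in the unique class modulo $p^0$ lie on $O(1)$ curves. For any other $P$ there is an $h\ge1$ such that $C_P$ is heavy in the class of $P$ modulo $p^h$ but not modulo $p^{h-1}$. By the claim each $h$ accounts for $O(p^{2h}M_{h-1}Z^\ep)$ points, and (\ref{budget}) completes the proof.
\end{proof}

\section{Forms whose multiplicities are at most $d/2$}\label{S3}

In this section $e\le d/2$. For a curve $C$ let $m_x$ and $m_y$ be the degrees of the maps $(x_1:x_2)$ and $(y_1:y_2)$ from $C$ to $\bP^1$, a constant map having degree $0$.

\begin{lemma}\label{lines}
If $\min(m_x,m_y)=0$ then $\max(m_x,m_y)\ge d$. If $m_x=m_y=1$ then $C$ is a line $\y=A\x$, where $A\in\GL_2(\bC)$ and $F\circ A=\iota F$.
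\end{lemma}

\begin{proof}
If $m_x=0$ then $C$ is a plane curve $c'z^d=F(\y)$ with $c'\ne0$, this curve being irreducible, and so $m_y=d$. If $m_x=m_y=1$ then $\y=\phi A\x$ on $C$ for a constant matrix $A$ and a rational function $\phi$ of $x_1/x_2$. The zeros of $\phi^d=\iota F(\x)/F(A\x)$ have order less than $d$, so $\phi$ is constant.
\end{proof}

There are finitely many such lines. When $A$ is rational their points are trivial, and otherwise they have at most one rational point. After discarding $O(1)$ points we may thus assume that no point of $\cS$ lies on a line of $X$.

Let $C$ be a curve of bounded degree with $m_x\ge1$. Consider a subset of $\cS\cap C$ on which all the numbers $\x\wedge\x'$ lie in an ideal $\mathfrak m$ with $\Nm\mathfrak m\le Z^{O(1)}$. By (\ref{type}) and Lemma \ref{curve} with $f=\x$, its cardinality is
\begin{equation}\label{xcurve}
\ll Z^\ep\Big(1+\big(B^2T^{2e_i-d}/\Nm\mathfrak m\big)^{1/m_x}\Big).
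\end{equation}
The same applies to $\y$. In particular, by Lemma \ref{lines},
\begin{equation}\label{onecurve}
|\cS\cap C|\ll BZ^\ep\quad\text{for every curve $C$ of bounded degree.}
\end{equation}

\begin{lemma}\label{conics}
Suppose that $d\ge5$ and that $X$ contains infinitely many conics. Then $F=cL^uG^v$ with a linear form $L$ and a quadratic form $G$ over $\bZ$, and on all but finitely many conics $m_x=m_y=2$ and $L(\x)/L(\y)$ is constant.
\end{lemma}

\begin{proof}
The conditions on the conic are constructible, so it suffices to treat the general member of a one-parameter family. Parametrize the conics by quadratic polynomials in $t$ which depend holomorphically on $\tau$ in a small disc. Remove the common factors from $\x$ and from $\y$ to obtain pairs $\xi$ and $\eta$ of degrees $m_x$ and $m_y$. We may suppose that the zeros of $F(\xi)F(\eta)$ are finite and vary holomorphically with constant multiplicities. By Lemma \ref{lines} and symmetry we may take $m_x=2$ and $m_y\in\{1,2\}$. Then $F(\xi)=\iota g^dF(\eta)$ with $\deg g=2-m_y$.

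Since the conics sweep out a surface, the Jacobian
\[\mathcal J=(\xi\wedge\xi_t)(\eta\wedge\eta_\tau)-(\xi\wedge\xi_\tau)(\eta\wedge\eta_t)\]
is non-zero. Its degree in $t$ is at most $2m_y+2$. At a zero $t_0(\tau)$ of $F(\xi)$ let $a$ and $b$ be the orders of $\prod L_l(\xi)$ and $\prod L_l(\eta)$. Computing in the coordinates $t-t_0(\tau)$ and $\tau$, we see that $\mathcal J$ vanishes there to order at least $a+b-1$. Summing over these zeros gives
\[2r+\sum(b-1)\le2m_y+2.\]
We have $b\ge1$ except at a zero of $g$. So $m_y=1$ would give $2r-1\le4$, which is false. Hence $m_y=2$, $r=3$ and every $b$ is $1$; by symmetry so is every $a$. Thus $L_l(\x)$ and $L_{l'}(\y)$ can share a zero only if $e_l=e_{l'}$, and $L_l(\x)/L_l(\y)$ is constant if $e_l$ differs from the other two multiplicities. The three multiplicities are not all equal, as $d\ge5$. They are not all distinct, as the conic does not lie in a line. The lemma follows.
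\end{proof}

We show next that if $d\ge5$ we can discard $O(B^{\theta_F}Z^\ep)$ points so that every conic contains $O(Z^\ep)$ points of $\cS$. By (\ref{onecurve}) we need only consider the general conics of Lemma \ref{conics}. As $\gcd(u,v)=1$, on such a conic which meets $\cS$ we have
\[|L(\x)/L(\y)|=(a/b)^v,\qquad|G(\x)/G(\y)|=(b/a)^u\]
with coprime positive integers $a,b$. Each pair $a,b$ belongs to $O(1)$ conics. The conditions $a^v\mid L(\x)$ and $b^u\mid G(\x)$ place $\x$ in one of $O(Z^\ep)$ lattices of determinant at least $a^vb^u$. Indeed if $p^l\mid G(\x)$ and $p^h$ exactly divides $\x$, then either $2h\ge l$ or $\x/p^h$ is one of the $O(1)$ projective roots of $G$ modulo $p^{l-2h}$. Likewise $\y$ lies in one of $O(Z^\ep)$ lattices of determinant at least $a^ub^v$. By (\ref{xcurve}) the conic contains
\[\ll Z^\ep\big(1+B(ab)^{-(u+v)/4}\big)\]
points. We discard the conics with $ab\le B^{4/(u+v)}$, and so $O((B+B^{4/(u+v)})Z^\ep)$ points. This is acceptable: either $u+v\ge4$, or $u+v=3$ and $d=5$, and $4/3<3/\sqrt5$.

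Now let $d\ge3$ and take $\cL=\mathcal O(1)$. Use coordinates $s,t,s',t'$, where $t=L_i(\x)$ and $t'=L_j(\y)$, and $s$ and $s'$ are other linear factors of $F(\x)$ and $F(\y)$. The lexicographically leading monomial of (\ref{X}) is $s^{d-e_i}t^{e_i}$, so the monomials of degree $k$ which it does not divide form a basis of $H^0(X_\bC,\cL^k)$. In their product the exponents of $s,t,s',t'$ are $kN/3$ times
\[e_i/d,\quad1-e_i/d,\quad1,\quad1\]
respectively, up to $O(k^2)$. By (\ref{type}) the set $\cS$ has size at most
\[W=B\big(T^{2e_i-d}\,T'^{\,2e_j-d}\big)^{1/3}\le B.\]
We apply Lemma \ref{surface} with $\theta=\max(1,3/\sqrt d)$. The curves of degree less than $3/\theta$ are the lines and, if $d\ge5$, the conics. In view of (\ref{onecurve}), what remains of $\cS$ has
\begin{equation}\label{generic}
\ll Z^\ep\big(B+W^{\max(1,3/\sqrt d)}\big)
\end{equation}
elements. This proves Proposition \ref{pauc} in the third case of (\ref{theta}).

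\section{Cubic and quartic forms}\label{S4}

Let $d=r\in\{3,4\}$, so that $X$ is smooth, and write $\theta=\theta_F$. By symmetry we may assume that $T\ge T'$, so that the points of $\cS$ have height $\asymp BT$. We may also assume that
\begin{equation}\label{Tsmall}
TT'\le B^{\theta-1}\ \text{ if }d=3,\qquad TT'\le B^{1/12}\ \text{ if }d=4.
\end{equation}
Otherwise (\ref{generic}) suffices, since $\sqrt3-(\theta-1)/\sqrt3=\theta$ in the first case and $17/12<\theta$ in the second.

\subsection*{Conics}
If $d=4$ then $X$ is a K3 surface, so it has only finitely many rational curves of bounded degree. By (\ref{onecurve}) they may be ignored whenever they occur.

If $d=3$ we argue as in \cite{HBc}. A conic with more than four rational points is residual to a rational line of $X$, say $z_3=z_4=0$ in suitable unimodular coordinates. Put $(z_3,z_4)=z(a,b)$ with $a,b$ coprime, and $R=\max(|a|,|b|)$; we may suppose that $R\ll BT$. The conic is given by a quadratic form in $z_1,z_2\ll BT$ and $z\ll BT/R$. Since $X$ is smooth, its determinant $\Phi(a,b)$ is a quintic form with distinct roots and its $2\times2$ minors have bounded greatest common divisor. By the bound of Browning and Heath-Brown \cite[Theorem 2.3]{BS}, such a form has $O(Z^\ep(1+(V/|\Phi|)^{1/3}))$ primitive zeros in a symmetric box of volume $V$. So the conic contains
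\[\ll Z^\ep\big(1+BT\,|R\,\Phi(a,b)|^{-1/3}\big)\]
points of $\cS$. By Lemma \ref{lattice} there are $O(Y^{2/5})$ pairs with $0<|\Phi(a,b)|\le Y$. Hence $|R\,\Phi(a,b)|^{-1/3}$ has a bounded sum over each dyadic range of $R$. We discard the conics for which the second term exceeds $1$, losing $O(BTZ^\ep)=O(B^\theta Z^\ep)$ points. In both degrees we may now assume that every conic contains $O(Z^\ep)$ points of $\cS$.

\subsection*{Two sets of skew lines}
The surface contains the lines $\ell_{ab}$ given by $L_a(\x)=L_b(\y)=0$ and the lines $\ell_\omega$ given by $\x=\omega\y$, where $\omega^d=\iota$. Each has self-intersection $2-d$. The divisors
\[\Lambda_1=\sum_a\ell_{aa},\qquad\Lambda_2=\sum_\omega\ell_\omega\]
are defined over $\bQ$. Each consists of $d$ disjoint lines, and their sum is the divisor of $\x\wedge\y$.

We use local heights $\lambda_{E,v}$, which are additive and functorial in the divisor $E$ up to bounded errors that vanish for almost all $v$; see \cite[Chapter 2]{BG}. We write $\lambda_{E,\infty}$ for their sum over the infinite places. For one of the lines $\ell$ above let $\fa_\ell(P)$ be the ideal generated by the values at $P$ of its two defining forms. Then $\lambda_{\ell,v}(P)=-\log|\fa_\ell(P)|_v$ at the finite places. Put $U_\nu=\prod_{\ell\subset\Lambda_\nu}\Nm\fa_\ell(P)$. By additivity
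\[U_1U_2\asymp|\x\wedge\y|\ll B^2TT'.\]
Put $(\Lambda,U)=(\Lambda_1,U_1)$ if $U_1\le BT'$, and $(\Lambda,U)=(\Lambda_2,U_2)$ otherwise. In either case
\begin{equation}\label{U}
U\ll BT\le B^\theta.
\end{equation}

Blow up the $2d$ points of $X$ at which $\x=0$ or $\y=0$. Let $\cE$ consist of the exceptional curves and the strict transforms of the $\ell_{ab}$ and the $\ell_\omega$. No three members of $\cE$ have a common point.

We fix $\Lambda$ and dyadic ranges for $U$ and for the numbers
\[Y_a=\Nm\big(L_a(\x)L_a(\y)\fa_{\ell_{aa}}^{-2}\big)\qquad(1\le a\le d).\]
We also fix the integer parts of $\lambda_{E,v}(P)$ for $E\in\cE$ and $v\mid\infty$. There are $O(Z^\ep)$ such choices. Finally we divide the points into \emph{classes} by fixing the ideals $\fa_\ell$ with $\ell\subset\Lambda$. Their product is Galois invariant, so it is a rational integer times one of finitely many ideals. By the divisor bound there are $O(UZ^\ep)$ classes.

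\subsection*{The size of a class}
Let $H$ be a plane section, and put
\[D=H+\frac{\Lambda}{d-2},\qquad\cL=\mathcal O((d-2)D).\]
Then $(d-2)D\sim\sum(H-\ell)$, the sum being over the other set of $d$ lines. Each $|H-\ell|$ is a pencil without base points, so $\cL$ is globally generated. We have $D\cdot\ell=0$ for $\ell\subset\Lambda$, and $D^2=d(d-1)/(d-2)=6$.

\begin{lemma}\label{class}
Put $\sigma_0=\frac23\sqrt{6/(d-2)}$. Each class has size at most
\[\big(BT^{-1/5}U^{1/(d-2)-\sigma_0}\big)^{d-2}.\]
\end{lemma}

\begin{proof}
For $E\in\cE$ put $\sigma(E)=\frac16\int_0^\infty\vol(D-tE)\,dt$, where $D$ is pulled back to the blow-up. For volumes see \cite[Section 2.2]{Laz}, and for the use of such integrals in approximation see \cite{MR}. In a basis of $H^0(X_K,\cL^k)$ adapted to the order of vanishing along $E$, the orders add up to
\begin{equation}\label{orders}
\sum_{h\ge1}h^0\big(k(d-2)D-hE\big)\ge\big((d-2)\sigma(E)+o(1)\big)kN.
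\end{equation}
We claim that $\sigma(E)\ge\sigma_0$ for the lines of $\Lambda$, and that
\begin{equation}\label{sigma}
\sigma(E)\ge\frac6{5d}\ord_EF(\x)+\frac{\ord_E\Lambda}{d-2}\qquad(E\in\cE).
\end{equation}
Adding an effective divisor does not decrease the volume. By the Riemann--Roch theorem $\vol(A)\ge A^2$ whenever $A\cdot D>0$. Also, a bound $\vol(D-tE)\ge6-\gamma t^2$ gives $\sigma(E)\ge\frac23\sqrt{6/\gamma}$. There are four cases in which the right side of (\ref{sigma}) is non-zero.

If $E$ comes from $\ell\subset\Lambda$, then $(D-t\ell)^2=6-(d-2)t^2$, so $\sigma(E)\ge\sigma_0$. This exceeds $1.6$ for $d=3$ and $1.1$ for $d=4$, while (\ref{sigma}) requires $1.4$ and $0.8$.

If $E$ is exceptional over a point outside $\Lambda$, then $\sigma(E)\ge\frac23\sqrt6>6/5$, as required since $\ord_EF(\x)=d$.

If $E$ is exceptional over a point of $\ell\subset\Lambda$, let $\tilde\ell$ be the strict transform of $\ell$. Then
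\[\Big(D-tE-\frac t{d-1}\tilde\ell\Big)^2=6-\frac{d-2}{d-1}t^2.\]
So $\sigma(E)>2.3$ for $d=3$ and $\sigma(E)\ge2$ for $d=4$, while (\ref{sigma}) requires $2.2$ and $1.7$.

If $E$ comes from $\ell=\ell_{ab}\not\subset\Lambda$, then for $0\le t\le1$ the divisor $D-t\ell$ exceeds the nef divisor $(1-t)D+t(H-\ell)$. As $D\cdot(H-\ell)\ge2$, its volume is at least $6(1-t)^2+4t(1-t)$. So $\sigma(E)\ge4/9>6/(5d)$. This proves the claim.

Let $\Delta$ be formed from $N$ points of a class. At an infinite place $v$ all but two of the $\lambda_{E,v}$ are bounded on the class. As in \cite[Lemma 3.2]{CZ}, there is a basis adapted to the filtrations of both of these curves at once, and we estimate $|\Delta|_v$ in that basis. Let $\Sigma$ be the set of primes below the ideals $\fa_\ell$ with $\ell\subset\Lambda$. At a place above $\Sigma$ only one of these disjoint lines has a local height exceeding the bounded error, and we use a basis adapted to it. For given $k$ only finitely many bases occur. The logarithmic height of a point with respect to $\cL$ is $(d-2)\log BT+\log U+\lambda_{\Lambda,\infty}+O(1)$. Hence, by (\ref{orders}),
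\begin{multline*}
\frac{\log\big(|\Delta|\prod_{p\in\Sigma}|\Delta|_p\big)}{(d-2)kN}\le\log BT+\frac{\log U+\lambda_{\Lambda,\infty}}{d-2}\\
-\sigma_0\log U-\sum_{E\in\cE}\sigma(E)\lambda_{E,\infty}+o(1)\log Z+O_k(1).
\end{multline*}
The divisor of $F(\x)$ has archimedean local height $\log((BT)^d/Z)+O(1)=d\log T+O(1)$. So by (\ref{sigma}) the last sum is at least $\frac65\log T+\lambda_{\Lambda,\infty}/(d-2)-O(1)$, and the lemma follows.
\end{proof}

Put $\rho=\sqrt{3/2}$ and apply Lemma \ref{surface} to each class with the exponent $3/\sqrt\delta=\rho/(d-2)$. This is permissible since a curve with $D\cdot C<\sqrt6$ is a line or a conic. Outside $O(Z^\ep)$ curves for each class, the total number of points is
\[\ll Z^\ep\big(U+B^\rho T^{-\rho/5}U^\gamma\big),\qquad\gamma=1+\frac\rho{d-2}-\frac2{\sqrt{d-2}}.\]
Here $\gamma$ is $0.224\ldots$ for $d=3$ and $0.198\ldots$ for $d=4$, whereas $\rho/5=0.244\ldots$. Moreover $\rho+\gamma$ is $\sqrt6-1<\theta$ for $d=3$ and is $\theta$ for $d=4$. By (\ref{U}) the bound is $O(B^\theta Z^\ep)$.

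\subsection*{The remaining curves}
We must still count, for each class, its points on $O(Z^\ep)$ curves $C$ of bounded degree, and we may assume that $\deg C\ge3$. Then $\max(m_x,m_y)\ge3$. Indeed if $\x$ has no zero on $C$ then $m_x=\deg C$. If it has one, some $L_b(\y)$ vanishes there to order at least $d$ on a branch of $C$, and $m_y\ge d$.

Suppose that $\Lambda=\Lambda_1$. For two points of a class, $\x\wedge\x'$ and $\y\wedge\y'$ are divisible by each $\fa_{\ell_{aa}}$, and hence by their product, up to bounded factors. By (\ref{xcurve}) and (\ref{Tsmall}) the total contribution is
\[\ll Z^\ep U\Big(1+\Big(\frac{B^2}{T'U}\Big)^{1/3}\Big)\ll Z^\ep\big(BT'+B^{4/3}T'^{1/3}\big)\ll B^\theta Z^\ep.\]

Suppose that $\Lambda=\Lambda_2$. Then $U_1>B$, so
\begin{equation}\label{Y}
Y_1\cdots Y_d\asymp Z^2/U_1^2\le B^{2d-2}.
\end{equation}
The pair $f_a=(L_a(\x),L_a(\y))$ defines a morphism $\phi_a:X\to\bP^1$, with fibres of degree $d-1$, which maps $\ell_\omega$ to $(\omega:1)$. By functoriality and the ultrametric inequality, two points of a class satisfy
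\[|f_a(P)\wedge f_a(P')|_v\le c_v\,|\fa_{\ell_{aa}}(P)\fa_{\ell_{aa}}(P')|_v\prod_\omega|\fa_{\ell_\omega}|_v\qquad(v\nmid\infty),\]
with fixed constants $c_v$, almost all equal to $1$. At the infinite places the left side is $\ll|L_a(\x)L_a(\y)|_v$ by (\ref{type}). So if $\phi_a$ has degree $m\ge1$ on $C$, Lemma \ref{curve} bounds the number of points of the class on $C$ by
\begin{equation}\label{phi}
O\big(Z^\ep(1+(Y_a/U)^{1/m})\big).
\end{equation}

If $d=3$ then no $\phi_a$ is constant on $C$, and some $Y_a$ is $O(B^{4/3})$ by (\ref{Y}). The total contribution is $O((U+B^{4/3})Z^\ep)$.

If $d=4$ we may assume that $C$ is not rational, so that no $\phi_a$ has degree $1$ on it. At most one $\phi_a$ is constant on $C$, since $C$ is not a line. Suppose that $\phi_a$ is constant and $Y_a\ll B^{3/4}$. Then $C$ is a plane cubic. If it has more than three rational points then its plane, and so $L_a$, is rational, and $\phi_a=(b:b')$ with coprime integers satisfying $|bb'|=Y_a$. There are $O(B^{3/4}Z^\ep)$ such cubics in all, and by (\ref{xcurve}) they contain $O(B^{3/4+2/3}Z^\ep)$ points. In every other case (\ref{Y}) provides an index $a$ with $Y_a\ll B^{7/4}$ for which $\phi_a$ has degree at least $2$ on $C$. By (\ref{phi}) and the bound $U\ll B^{13/12}$, these curves contribute
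\[\ll Z^\ep\big(U+U^{1/2}B^{7/8}\big)\ll B^{17/12}Z^\ep.\]
As $3/4+2/3=17/12<\theta$, Proposition \ref{pauc} is proved in the first two cases of (\ref{theta}).

\section{Forms with a factor of multiplicity greater than $d/2$}\label{S5}

A factor of multiplicity $e>d/2$ is rational. So we may write $F(s,t)=t^eG(s,t)$, where $G=g\prod(s-\alpha_lt)$ has degree $n=d-e$. We count all non-trivial solutions of $F(s,t)=\iota F(s',t')$ directly. Fix $t$ and $t'$, and write $|t|=ah$ and $|t'|=bh$ with $a,b$ coprime and, by symmetry, $a\le b$. Then $b^e\mid G(s,t)$ and $a^e\mid G(s',t')$, so that
\[Y=Z^{1/e}/(abh)\ge1.\]
For each prime $p\mid b$, some $l$ satisfies $|s-\alpha_lt|_p\le|b^e/g|_p^{1/n}$, and similarly for $a$ and $s'$. Hence $(s,s')$ lies in one of $O(Z^\ep)$ cosets of lattices of determinant $\gg(ab)^{e/n}$. We measure areas in the $(s,s')$-plane in units of $(ab)^{e/n}$.

Since $|G(s,t)|\le(bY)^e$ and $|G(s',t')|\le(aY)^e$, the point $(s,s')$ lies in one of $O(1)$ rectangles of area $O(Y^{2e/n})$ units. For a second estimate put $u=|t|^{e/n}s$, $u'=|t'|^{e/n}s'$ and $V=(bh)^{d/n}$. The equation says that two real monic polynomials of degree $n$, with roots $O(V)$, have the same absolute value at $u$ and at $u'$. So either $u,u'\ll V$ or, on taking $n$-th roots,
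\[u-\mu=\pm(u'-\mu')+O(V^2/|u|),\]
where $\mu$ and $\mu'$ depend only on $t$ and $t'$. Thus $(u,u')$ lies in one of $O(\log Z)$ parallelograms of area $O(V^2)$. In the $(s,s')$-plane these have area $O((bh)^2a^{-2e/n})$ units.

Consider the plane curve $F(s,t)=\iota F(s',t')$. A linear component has the form $s'=\lambda s+\lambda'$. If it is rational, homogenizing shows that its points are trivial solutions; if not, it has at most one integer point. The other components consist of $O(1)$ points and strictly convex arcs. By Andrews' theorem \cite{An}, a convex lattice polygon of area $A$, relative to the lattice, has $O(A^{1/3})$ vertices. Writing $M=bh$ and $\gamma=2e/(3n)$, we conclude that the number of non-trivial solutions is
\[\ll Z^\ep\sum_{aM\le Z^{1/e}}\Big(1+a^{-\gamma}\min\big\{M^{2/3},(Z^{1/e}/M)^\gamma\big\}\Big).\]
If $\gamma\le1$ the second term of the minimum gives $O(Z^{1/e+\ep})$. If $\gamma>1$ we use the first term for $M\le B$ and the second for $M>B$. The two agree at $M=B$, and we obtain $O((Z^{1/e}+B^{5/3})Z^\ep)$. This completes the proof of Proposition \ref{pauc}.

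\section{Proof of Theorems \ref{main} and \ref{const}}

Write $F=c_0F_0^l$, where the multiplicities of the integral form $F_0$ have no common factor. If $F(\x)=F(\y)\ne0$ then $F_0(\x)=\iota F_0(\y)$ with $\iota=\pm1$ and $\iota^l=1$. A rational matrix $A$ with $F_0\circ A=\iota F_0$ then lies in $\Aut F$. So by Proposition \ref{pauc} there are $O(B^{\theta_F}Z^\ep)$ vectors $\x$ with $0<|F(\x)|\le Z$ for which $F(\x)$ has a representation outside the orbit of $\x$ under $\Aut F$. The vectors with a non-trivial stabilizer lie on finitely many lines through the origin, and $O(B)$ of them satisfy $0<|F(\x)|\le Z$. For every other $\x$ the integer $F(\x)$ has exactly $1/w(\x)$ representations, all of the same weight (\ref{w}). Therefore
\[R_F(Z)=\sum_{0<|F(\x)|\le Z}w(\x)+O(B^{\theta_F}Z^\ep).\]
Lemma \ref{lattice} now gives Theorem \ref{main} and the formulae of Theorem \ref{const}.

It remains to find the sign of $D_L$ when $e_L\ne d/2$. Let $m$ be a common denominator for the entries of the matrices in $\Aut F$. If $u$ is prime to $m$ then $w(u\x)=w(\x)$, and so $w_L(ut)=w_L(t)$. Hence for $z>0$ with $z\ne1$,
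\[\zeta_L(z)=\zeta(z)\prod_{p\mid m}(1-p^{-z})\sum_{t\mid m^\infty}w_L(t)t^{-z}.\]
The last series converges and has positive terms. Thus $D_L$ has the sign of $\zeta(e_L/n_L)$, which is negative for $e_L<d/2$ and positive for $e_L>d/2$. \qed

\section{Proof of Corollary \ref{cor} and sharpness of the exponent $1/d$}\label{S7}

If the discriminant is non-zero then $n_L=d-1$ and $D_L<0$ for every $L$. We have $\theta_F<d/(d-1)$ for $d=3$ and for $d\ge7$, so Corollary \ref{cor} follows from Theorems \ref{main} and \ref{const}.

Finally let $d\ge10$ be even. A general set of $d$ points of $\bP^1$ has no projective symmetry, and any such set is equivalent over $\bC$ to the roots of a form with $F(1,0)=F(0,1)$. Positive definiteness is an open condition. Hence there is a positive definite integral form $F$ of non-zero discriminant with $F(1,0)=F(0,1)=a$, say, and $\Aut F=\{\pm I\}$. Let $N_F(Z)$ be the number of solutions of $0<F(\x)\le Z$. Each integer $an^d$ with $n\ge1$ has at least four representations, so
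\[R_F(Z)\le\tfrac12N_F(Z)-\big\lfloor(Z/a)^{1/d}\big\rfloor.\]
Let $\psi\ge0$ be a non-zero smooth function supported in $[1,2]$. The function $\x\mapsto\int_{F(\x)^{1/d}}^\infty\psi(u)\,du$ is smooth and compactly supported, so Poisson summation gives
\[\int\psi(u)\big(N_F(u^dB^d)-A_Fu^2B^2\big)\,du=O(1).\]
Since $C_F=A_F/2$, there are arbitrarily large $Z$ for which
\[R_F(Z)\le C_FZ^{2/d}-(Z/a)^{1/d}+O(1).\]
For this form the error term in Theorem \ref{main} is therefore not $o(Z^{1/d})$.

\end{document}
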